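\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\zb}{\bar z}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Minimizers of K\"ahler angle functionals]
{Existence and regularity of minimizers of K\"ahler angle functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the functionals $L_\Phi=\int_\Sigma\Phi(\cos\alpha)\,d\mu$ of the K\"ahler angle of a surface in a compact K\"ahler manifold of any dimension. If $\Phi$ is convex, elliptic and satisfies an explicit integral inequality, we prove that $L_\Phi$ attains its minimum in every homology class, under any genus bound allowed by the class, at a surface which is smoothly immersed outside finitely many branch points. The result covers the Han--Li--Sun functionals $\int_\Sigma\cos^{-\beta}\alpha\,d\mu$, for all $\beta>0$, after truncation at an explicit angle. The underlying energies are polyconvex and in general not convex. We prove that their minimizers are everywhere regular by a continuity method in the integrand, for which we establish both openness and closedness.
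\end{abstract}
\maketitle

\section{Introduction}

\allowdisplaybreaks

Let $(M,\omega,J)$ be a compact K\"ahler manifold of complex dimension $n$. The K\"ahler angle $\alpha$ of an oriented immersed surface $\Sigma$ in $M$ is given by
\[
\omega|_\Sigma=\cos\alpha\,d\mu ,
\]
where $d\mu$ is the induced area form (\cite{CW}). Holomorphic curves are the surfaces with $\cos\alpha\equiv1$, and symplectic surfaces are those with $\cos\alpha>0$.

Han and Li \cite{HL}, and then Han, Li and Sun \cite{HLS1}, proposed to find distinguished surfaces in a K\"ahler surface by deforming the area through the functionals
\[
L_\beta=\int_\Sigma\cos^{-\beta}\alpha\,d\mu ,
\]
whose critical points are the {\em $\beta$-symplectic critical surfaces}. It is shown in \cite{HLS1} that strictly stable critical surfaces persist under small changes of $\beta$, and closedness is left open. A compactness theorem under integral bounds is proved in \cite{HLS2}, and the gradient flow is studied in \cite{HLS3}, \cite{Wa}. These results do not produce a critical surface in a prescribed class, as the theorems of Sacks--Uhlenbeck \cite{SaU} and Schoen--Yau \cite{SY} do for the area. The difficulty is the regularity of minimizers, since the functionals are anisotropic and the codimension is at least two.

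In this paper we prove such an existence theorem for a large class of functionals
\[
L_\Phi=\int_\Sigma\Phi(\cos\alpha)\,d\mu .
\]
We call $\Phi\in C^\infty[-1,1]$ {\em admissible} if
\[
\Phi>0,\qquad \Phi''\geq0,\qquad T:=\Phi-x\Phi'>0 .
\]
For convex $\Phi$ the last inequality is the ellipticity of $L_\Phi$. Set
\begin{equation}\label{defI}
\sigma=\frac{(1-x^2)\Phi''}{T},\qquad
i_\Phi=\frac{\sigma^2}{1+\sigma+\sqrt{1+2\sigma+x^2\sigma^2}},\qquad
I(\Phi)=\int_{-1}^1 i_\Phi\,dx .
\end{equation}
For $\Phi=x^{-\beta}$ one has $\sigma=\beta\tan^2\alpha$. Closed surfaces are allowed to be disconnected, and their genus is the sum of the genera of the components.

\begin{theorem}\label{thm.exist}
Let $\Phi$ be admissible with $I(\Phi)<4$. Let $\mathfrak c\neq0$ be a class in $H_2(M;\mathbb Z)/{\rm torsion}$ which is represented by a map from a closed oriented surface of genus at most $g$. Then there are a closed Riemann surface $\Sigma$ of genus at most $g$ and a conformal map $u\in C^{1,\gamma}(\Sigma,M)$, $\gamma>0$, in the class $\mathfrak c$ such that

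(1) $u$ is a smooth immersion outside a finite set, and its second fundamental form satisfies $\int_\Sigma|{\bf A}|^2d\mu<\infty$;

(2) $L_\Phi(u)\leq L_\Phi(v)$ for every $C^1$ map $v$ in the class $\mathfrak c$ from a closed oriented surface of genus at most $g$.
\end{theorem}

The hypothesis does not require $L_\Phi$ to be close to the area. It holds whenever $\sigma\leq4$. For example, it holds for {\em every} admissible member of the family $\int_\Sigma(c+\cos\alpha)^{-\beta}d\mu$ with $c>1$, $\beta>0$.

The theorem does not apply to $L_\beta$ itself, which is infinite on Lagrangian planes. In fact $L_\beta$ need not have a smooth critical point in a class of positive symplectic area. In $\C P^1\times\C P^1$ with its K\"ahler--Einstein metric, closed $\beta$-symplectic critical surfaces are holomorphic (\cite{HLS1}, Section 2), so the class $(2,-1)$ contains none. We can, however, keep $L_\beta$ unchanged up to an explicit angle. Put
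\[
\delta_\beta=\frac{\sqrt{1+\beta}-1}{\sqrt{1+\beta}+1}.
\]

\begin{corollary}\label{cor.beta}
For every $\beta>0$ there is an admissible $\Phi$ with $I(\Phi)<4$ such that $\Phi=x^{-\beta}$ on $[\delta_\beta,1]$ and $\Phi\leq x^{-\beta}$ on $(0,1]$. The surface given by Theorem \ref{thm.exist} is then $\beta$-symplectic critical wherever $\cos\alpha>\delta_\beta$. If $\cos\alpha\geq\delta_\beta$ everywhere on it, it minimizes $L_\beta$ among the symplectic surfaces of genus at most $g$ in the class $\mathfrak c$.
\end{corollary}

For the functional of \cite{HL}, where $\beta=1$, the range $\cos\alpha\geq\delta_1=3-2\sqrt2$ includes all K\"ahler angles up to $80^\circ$.

Theorem \ref{thm.exist} rests on a regularity theorem. For a $W^{1,2}$ map $u$ from a Riemann surface, write $e=\frac12|du|^2$ and $u^*\omega=w\,dz_1\wedge dz_2$ in a conformal coordinate $z=z_1+iz_2$. The energy
\[
E_\Phi(u)=\int e\,\Phi(w/e)\,dz_1dz_2
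\]
is conformally invariant, and $E_\Phi\geq L_\Phi$ with equality for conformal maps. We call $u$ a {\em local minimizer} if each point lies in a disc on which $u$ minimizes $E_\Phi$ for its boundary values. Conformal minimizers of $L_\Phi$, such as solutions of its Plateau problem, are local minimizers.

\begin{theorem}\label{thm.reg}
Let $\Phi$ be admissible with $I(\Phi)<4$, and let $u$ be a nonconstant local minimizer of $E_\Phi$ from a connected Riemann surface to $M$ or to $\C^n$. Then $u\in C^{1,\gamma}_{loc}$, the zeros of $du$ are isolated, and $u$ is smooth away from them. If $u$ is conformal, then $|{\bf A}|^2d\mu$ is locally integrable.
\end{theorem}

The regularity of conformal minimizers of parametric integrals is a problem which goes back to Morrey (\cite{Mo2}, Chapter 9). Hildebrandt and von der Mosel \cite{HM} obtained $W^{2,2}\cap C^{1,\gamma}$ regularity when there is a {\em perfect dominance function}, which is in particular a convex energy density agreeing with the integrand on conformal maps. We show in Section 7 that no such function exists for the integrands of Corollary \ref{cor.beta}, for any $\beta>0$, even after a null Lagrangian is added.

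Our energies are strongly polyconvex. This gives regularity almost everywhere (Evans \cite{Ev}), but it does not give regularity everywhere: Guerra and Tione \cite{GT2} have constructed a singular minimizer of a smooth strongly polyconvex functional in two dimensions. The same authors \cite{GT1} proved a partial regularity theorem for stationary points of conformally invariant polyconvex energies of planar maps, a setting which corresponds to $n=1$. For the related problem of least area among Lagrangian surfaces see Schoen and Wolfson \cite{SW}. To our knowledge, Theorem \ref{thm.reg} is the first everywhere regularity theorem for a class of anisotropic Plateau problems in higher codimension with no convex dominance function.

As in \cite{HLS1} we deform the functional from the area, but the property carried along the deformation is different. Let $\Phi_t=1-t+t\Phi$, and consider
\[
S=\{t\in[0,1]\mid \mbox{every minimizer of $E_{\Phi_t}$ from a disc to $\C^n$ is $C^1$}\}.
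\]
Clearly $0\in S$. Since $S$ refers to all minimizers at once, no nondegeneracy assumption is needed.

\begin{theorem}\label{thm.S}
If $\Phi$ is admissible, then $S$ is open in $[0,1]$. If moreover $I(\Phi)<4$, then $S$ is closed, and so $S=[0,1]$.
\end{theorem}

Openness comes from a blow-up argument modelled on \cite{Ev}. Closedness comes from a Bochner inequality, which is the only place where the number $4$ enters. We do not know whether this number is sharp. The inequality extends the classical formulas for $\log|\partial u|$ and $\log|\bar\partial u|$ of a harmonic map, and it is similar in spirit to the Pl\"ucker inequality of \cite{FLPP}. Minimizers need not be unique, so we approximate a given one by penalization, as in the selection principle of Cicalese and Leonardi \cite{CL}. In codimension one, a priori estimates for smooth solutions were used to construct smooth anisotropic minimizers by White \cite{Wh}.

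The paper is arranged in the following way. Section 2 contains the Euler--Lagrange equation and the first properties of minimizers, and Section 3 the Bochner inequality. We prove openness in Section 4, closedness and Theorem \ref{thm.reg} in Section 5, and Theorem \ref{thm.exist} in Section 6. The last section treats examples.

\section{The Euler--Lagrange Equation}

Throughout, $\Phi$ is admissible and $M$ is isometrically embedded in some $\R^N$. We write $B_r$ for a disc of radius $r$, $D$ for the unit disc, $\theta B$ for the disc concentric with $B$ and $\theta$ times as large, and $(\cdot)_B$ for the average over $B$. The Hermitian product $\langle\,,\rangle$ is linear in its first argument.

For $u:D\to\C^n$ let $p=u_z$ and $q=u_{\zb}$. For maps to $M$, $p$ and $q$ are the $(1,0)$-parts of these vectors. Then
\[
e=|p|^2+|q|^2,\qquad w=|p|^2-|q|^2,
\]
and $u$ is conformal if and only if $\langle p,q\rangle=0$. We put $x=w/e$, which equals $\cos\alpha$ for conformal maps. Regarding $e$ and $w$ as quadratic forms on real linear maps $\xi:\C\to\C^n$, we define $f(\xi)=e\,\Phi(w/e)$. By convexity,
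\begin{equation}\label{support}
e\,\Phi(w/e)=\max_{|y|\leq1}\{T(y)e+\Phi'(y)w\}.
\end{equation}
The right-hand side increases with $e$. The area density lies between $|w|$ and $e$, and equals $e$ for conformal maps. This proves the relation between $L_\Phi$ and $E_\Phi$ stated above.

The function $f$ is $2$-homogeneous, comparable to $|\xi|^2$, and smooth away from $0$. Hence $Df$ is Lipschitz. Let
\[
f^\xi(\zeta)=f(\xi+\zeta)-f(\xi)-Df(\xi)\zeta .
\]
If $y$ realizes the maximum in (\ref{support}) at $\xi$, then $f^\xi(\zeta)\geq T(y)e(\zeta)+\Phi'(y)w(\zeta)$. Since $\int w(d\psi)=0$ for $\psi\in W^{1,2}_0$, we obtain
\begin{equation}\label{qc}
|f^\xi(\zeta)|\leq C|\zeta|^2,\qquad \int f^\xi(d\psi)\geq c\int|d\psi|^2\quad(\psi\in W_0^{1,2}).
\end{equation}
So $f$ is strongly quasiconvex. The functionals on maps to $\C^n$ used below are therefore weakly lower semicontinuous (\cite{AF}), and their Dirichlet problems have minimizers.

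The derivatives of $f$ with respect to $|p|^2$ and $|q|^2$ are
\[
A=\Phi+(1-x)\Phi',\qquad B=\Phi-(1+x)\Phi',
\]
and they satisfy
\begin{equation}\label{AB}
A+B=2T,\qquad A'=(1-x)\Phi'',\qquad B'=-(1+x)\Phi'' .
\end{equation}
The Euler--Lagrange equation of $E_\Phi$ in $\C^n$ is
\begin{equation}\label{EL}
\cL u:=(Ap)_{\zb}+(Bq)_z=0 .
\end{equation}
Where $du\neq0$, this is a quasilinear system whose coefficients are smooth $0$-homogeneous functions of $du$. It is strongly elliptic by (\ref{qc}).

\begin{lemma}\label{lem.hopf}
If $u$ is a local minimizer, then $\phi=T(x)\langle p,q\rangle dz^2$ is holomorphic. If the domain is closed and no change of its conformal structure lowers $E_\Phi(u)$, then $u$ is conformal.
\end{lemma}

\textbf{Proof:} Change the conformal structure by a Beltrami coefficient $\epsilon b$. Then $w$ is unchanged, and $e$ changes by $-4\epsilon\re(b\langle p,q\rangle)+O(\epsilon^2e)$. So the derivative of $E_\Phi$ is $-4\re\int bT\langle p,q\rangle$. For a local minimizer it vanishes when $b=\psi_{\zb}$ and $\psi$ has small support, because such $b$ come from reparametrizations. Weyl's lemma gives the first claim. In the second case the derivative vanishes for all $b$. \hfill Q.E.D.

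\vspace{.1in}

We shall also need a perturbed problem. We call $v\in W^{1,2}(D,\C^n)$ a {\em weighted minimizer} if it minimizes
\begin{equation}\label{weighted}
\int_D\rho(z,v)f(dv)
\end{equation}
for its boundary values, where $\rho$ is smooth, $1\leq\rho\leq2$ and $|D\rho|+|D^2\rho|\leq1$. If a local or weighted minimizer is $C^{1,\gamma}$, then difference quotients and Schauder estimates show that it is smooth where its differential is nonzero.

Both kinds of minimizers nearly minimize $\int f$ on small discs. To state this, define the {\em deficit} of $u:B\to\C^n$ by
\[
\delta(u;B)=(f(du))_B-\min\{(f(dv))_B\mid v-u\in W^{1,2}_0(B)\}.
\]

\begin{lemma}\label{lem.freeze}
Let $u$ be a local minimizer or a weighted minimizer. Then $u$ is locally H\"older continuous. Near any point, express $u$ in a holomorphic chart of the target. There are $K,\gamma_0>0$ such that for every nearby point $z_0$ and all sufficiently small $r$, uniformly in $z_0$,
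\begin{equation}\label{almost}
\delta(Gu;B_r(z_0))\leq Kr^{\gamma_0}(|du|^2)_{B_r(z_0)} .
\end{equation}
Here $G\in GL(n,\C)$ depends only on $z_0$, $|G|+|G^{-1}|\leq K$, and $G$ is the identity if the target is $\C^n$.
\end{lemma}

\textbf{Proof:} We recall Morrey's argument \cite{Mo1}. For almost every small $r$, comparison with the harmonic extension of $u|_{\partial B_r}$ gives
\[
\int_{B_r}|du|^2\leq Cr\int_{\partial B_r}|du|^2 .
\]
For the target $M$, the extension can be projected to $M$ when $r\int_{\partial B_r}|du|^2$ is small, and otherwise the inequality follows from the finiteness of the energy. Hence
\[
\|du\|_{L^2(B_r)}+\osc_{B_r}u\leq Cr^{\gamma_0}
\]
for some $\gamma_0\in(0,1)$.

Let $G$ carry the metric at $u(z_0)$ to the standard one, and let $v$ minimize $\int f(G\,dv)$ on $B=B_r(z_0)$ with the boundary values of $u$. Then $\|dv\|_{L^2(B)}\leq Cr^{\gamma_0}$. We claim that
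\begin{equation}\label{sup}
\sup_B|v-u(z_0)|\leq Cr^{\gamma_0}.
\end{equation}
Let $z\in B$ have distance $d$ from $\partial B$. Morrey's argument for $v$ gives $\osc_{B_{d/2}(z)}v\leq C\|dv\|_{L^2(B)}$. The function $v-u$, extended by zero, vanishes on a fixed fraction of $B_{2d}(z)$. By the Poincar\'e inequality its average over $B_{d/2}(z)$ is at most $C\|dv-du\|_{L^2(B)}$. This proves (\ref{sup}).

So $v$ stays in the chart and is a competitor for $u$. Along both $u$ and $v$, the true integrand equals $f(G\,\cdot)$ times a constant, up to a factor $1+O(r^{\gamma_0})$. This gives (\ref{almost}). \hfill Q.E.D.

\section{A Bochner Inequality}

For a smooth map $u:D\to\C^n$ we define, on $\{du\neq0\}$,
\begin{align*}
N^2&=\frac1e\Big(|p_z-(\log e)_zp|^2+|q_{\zb}-(\log e)_{\zb}q|^2+|u_{z\zb}|^2\Big),\\
R&=\frac{|\nabla\cL u|}{|du|}+\frac{|\cL u|\,|\nabla^2u|}{|du|^2}.
\end{align*}
If $u$ is conformal, then $N^2dz_1dz_2$ is comparable to $|{\bf A}|^2d\mu$. Differentiating $|p|^2=e(1+x)/2$ and $|q|^2=e(1-x)/2$, we find
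\begin{equation}\label{xz}
\begin{split}
\langle p_z-(\log e)_zp,p\rangle+\langle p,u_{z\zb}\rangle&=\tfrac12e\,x_z,\\
\langle q_{\zb}-(\log e)_{\zb}q,q\rangle+\langle q,u_{z\zb}\rangle&=-\tfrac12e\,x_{\zb}.
\end{split}
\end{equation}
In particular $|\nabla x|\leq CN$.

\begin{theorem}\label{thm.boch}
Suppose that $I(\Phi)<4$. There are $\lambda,h\in C^\infty[-1,1]$ and $c,C>0$ with the following property. For any smooth $u:D\to\C^n$, the functions
\[
\ell=\log e+\lambda(x),\qquad
\Lambda=\ell_{\zb}+\frac{2h\Phi''}{T}\,\frac{\langle q,p\rangle}{e}\,x_z
\]
satisfy
\begin{equation}\label{boch}
\re\Lambda_z\geq cN^2-CR\qquad\mbox{on }\{du\neq0\}.
\end{equation}
\end{theorem}

\textbf{Proof:} Let $\epsilon_0=1-I(\Phi)/4>0$ and
\[
h(x)=-1+\int_x^1\Big(\frac12i_\Phi(y)+\epsilon_0\Big)dy .
\]
Then $h(1)=-1$, $h(-1)=1$, and
\begin{equation}\label{hbound}
1+h\geq\epsilon_0(1-x),\qquad 1-h\geq\epsilon_0(1+x).
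\end{equation}
Define $\lambda$ by $\lambda(0)=0$ and
\[
\lambda'=\frac{T'}{T}-\frac{x+h(1+\sigma)}{1-x^2}.
\]
The last numerator vanishes at $x=\pm1$, so $\lambda$ is smooth on $[-1,1]$.

Both sides of (\ref{boch}) are continuous functions of the $3$-jet of $u$ as long as $du\neq0$. It therefore suffices to prove (\ref{boch}) at a point where $p\neq0$ and $q\neq0$. In the first three steps we assume that $\cL u$ and $\nabla\cL u$ vanish at this point. The computation differentiates (\ref{EL}) only once, so we may proceed as if $u$ were a solution.

\vspace{.05in}
{\it Step 1. A first order system.} Choose functions $a,b,m$ of $x$ with
\[
a'=\frac{A'}{2T},\qquad b'=\frac{B'}{2T},\qquad a+b=\log T,\qquad m'=-\frac{\sqrt{1-x^2}\,\Phi''}{2T}.
\]
By (\ref{AB}) this is possible, and $m'=b'|q|/|p|=-a'|p|/|q|$. Equation (\ref{EL}) reads
\begin{equation}\label{tension}
p_{\zb}=q_z=-a_{\zb}\,p-b_z\,q .
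\end{equation}
Put $\tilde p=\exp(a)p$, $\tilde q=\exp(b)q$, $P=p/|p|$, $Q=q/|q|$ and $Z=\langle P,Q\rangle$. Then
\begin{equation}\label{dirac}
\tilde p_{\zb}=-m_z|\tilde p|\,Q,\qquad \tilde q_z=m_{\zb}|\tilde q|\,P .
\end{equation}
Any nonvanishing $\C^n$-valued function $v$ satisfies
\[
(\log|v|^2)_{z\zb}=\frac{|v_z^\perp|^2-|v_{\zb}^\perp|^2}{|v|^2}
+2\re\Big(\frac{\langle v_{\zb},v\rangle}{|v|^2}\Big)_z ,
\]
where $\perp$ denotes the part Hermitian orthogonal to $v$. The same identity holds with $z$ and $\zb$ exchanged. Let $U=|p_z^\perp|/|p|$ and $V=|q_{\zb}^\perp|/|q|$, with the projections taken relative to $p$ and $q$ respectively. From (\ref{dirac}) we get
\begin{align*}
(\log|\tilde p|^2)_{z\zb}&=U^2-|m_z|^2(1-|Z|^2)-2\re(m_z\bar Z)_z,\\
(\log|\tilde q|^2)_{z\zb}&=V^2-|m_z|^2(1-|Z|^2)+2\re(m_z\bar Z)_z .
\end{align*}

\vspace{.05in}
{\it Step 2. The sum and the difference.} Let $\nu=\log(|\tilde p||\tilde q|)$ and $s=\log(|\tilde q|/|\tilde p|)$. Then $s$ is a function of $x$, and
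\[
\frac{ds}{dx}=-\frac{1+\sigma}{1-x^2},\qquad \frac{dm}{ds}=\frac\kappa2,\qquad\mbox{where }\
\kappa=\frac{\sigma\sqrt{1-x^2}}{1+\sigma}.
\]
Note that $0\leq\kappa$ and $\max\kappa<1$. The two identities become
\begin{align}
\nu_{z\zb}&=\tfrac12(U^2+V^2)-\tfrac14\kappa^2(1-|Z|^2)|s_z|^2,\label{sum}\\
\re(s_{\zb}-\kappa\bar Zs_z)_z&=\tfrac12(V^2-U^2).\label{diff}
\end{align}
Since $\nu=\log\big(\frac12Te\sqrt{1-x^2}\big)$, the definition of $\lambda$ says that $d\ell=d\nu+h\,ds$. Also $-\kappa\bar Zs_z=2\Phi''\langle q,p\rangle x_z/(Te)$. Therefore
\[
\Lambda=\nu_{\zb}+h\,(s_{\zb}-\kappa\bar Zs_z).
\]
By (\ref{sum}) and (\ref{diff}),
\begin{equation}\label{mid}
\re\Lambda_z\geq\frac{1-h}2U^2+\frac{1+h}2V^2
+\Big[\frac{dh}{ds}(1-\kappa|Z|)-\frac{\kappa^2}4(1-|Z|^2)\Big]|s_z|^2 ,
\end{equation}
where we used $dh/ds>0$.

\vspace{.05in}
{\it Step 3. Positivity.} Let $k=\sqrt{1-\kappa^2}$. Then $(1+\sigma)k=\sqrt{1+2\sigma+x^2\sigma^2}$, and (\ref{defI}) gives
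\[
\frac{dh}{ds}=\frac{1-k}2+\epsilon_0\frac{1-x^2}{1+\sigma}.
\]
The first term compensates the negative term in (\ref{mid}), because
\[
\frac{1-k}2(1-\kappa|Z|)-\frac{\kappa^2}4(1-|Z|^2)
=\frac{1-k}4\Big(\sqrt{1+k}\,|Z|-\sqrt{1-k}\Big)^2\geq0 .
\]
Together with (\ref{hbound}) this yields
\begin{equation}\label{pos}
\re\Lambda_z\geq c\Big(\frac{|p_z^\perp|^2+|q_{\zb}^\perp|^2}{e}+\frac{|x_z|^2}{1-x^2}\Big).
\end{equation}
By (\ref{tension}), $|u_{z\zb}|^2\leq Ce|x_z|^2$. By (\ref{xz}), the component of $p_z-(\log e)_zp$ along $P$ and that of $q_{\zb}-(\log e)_{\zb}q$ along $Q$ have squared norms at most $Ce|x_z|^2/(1-x^2)$. Hence (\ref{pos}) implies $\re\Lambda_z\geq cN^2$.

\vspace{.05in}
{\it Step 4. Arbitrary maps.} Let the point be $0$, and scale $u$ so that $|du(0)|=1$. Let $\cL_0$ be $\cL$ with coefficients frozen at $du(0)$. The map $l\mapsto\cL_0(|z|^2l)$ is an automorphism of the space of real affine maps $\C\to\C^n$. Indeed, if $\cL_0(|z|^2l)=0$, then $(1-|z|^2)l$ solves a strongly elliptic system with constant coefficients and vanishes on $\partial D$, so $l=0$. This automorphism preserves degrees, and by compactness its inverse is uniformly bounded.

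We can thus choose a constant $l_0$ with $|l_0|\leq C|\cL u|\leq C|\nabla^2u|$, and then a linear $l_1$ with $|Dl_1|\leq CR$, so that $\hat u=u+|z|^2(l_0+l_1)$ satisfies $\cL\hat u=0$ and $\nabla\cL\hat u=0$ at the origin. Steps 1--3 apply to $\hat u$, and $d\hat u(0)=du(0)$. The expression $\re\Lambda_z-cN^2$ is the sum of a linear form in $\nabla^3u$ and a quadratic form in $\nabla^2u$, with coefficients smooth in $du\neq0$. So its values for $u$ and $\hat u$ differ by at most $CR$. \hfill Q.E.D.

\begin{corollary}\label{cor.boch}
We have $|\Lambda|\leq C|\nabla^2u|/|du|$. For every sufficiently small $\varepsilon>0$ there is $c_\varepsilon>0$ such that
\[
\re\big(\exp(\varepsilon\ell)\Lambda\big)_z\geq|du|^{2\varepsilon}\Big(c_\varepsilon\frac{|\nabla^2u|^2}{|du|^2}-CR\Big)\qquad\mbox{on }\{du\neq0\}.
\]
\end{corollary}

\textbf{Proof:} The first bound is clear. Since $|\Lambda-\ell_{\zb}|\leq CN$, we have
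\[
\re\Lambda_z+\varepsilon\re(\ell_z\Lambda)\geq(c-C\varepsilon)N^2+\frac\varepsilon2|\ell_z|^2-CR .
\]
Now use $|\nabla^2u|/|du|\leq C(N+|\nabla\log e|)\leq C(N+|\nabla\ell|)$, and the fact that $\exp(\varepsilon\ell)$ is comparable to $|du|^{2\varepsilon}$. \hfill Q.E.D.

\vspace{.1in}

As a first application we control the zeros of $du$, once $du$ is known to be H\"older continuous.

\begin{proposition}\label{prop.zeros}
Suppose that $I(\Phi)<4$. Let $u\in C^{1,\gamma}_{loc}$ be a nonconstant local minimizer from a connected surface to $M$ or $\C^n$. Then the zeros of $du$ are isolated. If $u$ is conformal, then $|{\bf A}|^2d\mu$ is locally integrable.
\end{proposition}

\textbf{Proof:} The holomorphic differential $\phi$ of Lemma \ref{lem.hopf} vanishes at the zeros of $du$. So we may assume $\phi\equiv0$, that is, $u$ is conformal.

Work in a coordinate disc, and define $\ell=\log e+\lambda(x)$ using the metric of the target. Fix $z_0$ with $du(z_0)\neq0$, and take holomorphic normal coordinates $y$ centered at $u(z_0)$. In them the metric is standard up to $O(|y|^2)$. Hence the Euclidean quantities satisfy
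\[
\cL u=0,\qquad|\nabla\cL u|\leq C|du|^3,\qquad\langle p,q\rangle=0,\qquad\nabla\langle p,q\rangle=0
\]
at $z_0$. The Laplacians of the Euclidean and the intrinsic $\ell$ differ there by $O(|du|^2)$, and the two second fundamental forms agree. Theorem \ref{thm.boch} now gives
\[
\Delta\ell\geq c|{\bf A}|^2e-Ce\qquad\mbox{on }\{du\neq0\}.
\]

Locally, for large $C'$, the function $\ell+C'|z|^2$ is continuous with values in $[-\infty,\infty)$ and subharmonic where it is finite. It is therefore subharmonic. By connectedness it is not identically $-\infty$ on any open set, so its Laplacian is a locally finite measure. This bounds $\int|{\bf A}|^2d\mu$ locally. Near a zero $z_1$ of $du$ we have $\ell\leq2\gamma\log|z-z_1|+C$, so the measure has an atom of mass at least $4\pi\gamma$ at $z_1$. Thus the set of zeros is locally finite. \hfill Q.E.D.

\section{Continuity Method and Openness}

The functions $\Phi_t=1-t+t\Phi$, $t\in[0,1]$, are admissible. Their functions $\sigma$ are at most that of $\Phi$, and $i_\Phi$ increases with $\sigma$, so $I(\Phi_t)\leq I(\Phi)$. The structural constants of Section 2 can be taken independent of $t$, and so can those of Section 3 when $I(\Phi)<4$.

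We write $f_t$ and $\delta_t$ for the integrand and the deficit of $\Phi_t$. A {\em minimizer of $f_t$} is a map $u\in W^{1,2}(D,\C^n)$ with $\delta_t(u;D)=0$. The {\em excess} of $u$ on a disc $B$ is
\[
\Exc(u;B)=\big(|du-(du)_B|^2\big)_B .
\]
It is convenient to define $S$ by an apparently weaker condition:
\[
S=\{t\mid \liminf_{r\to0}\Exc(u;B_r(0))=0\ \mbox{ for every minimizer $u$ of $f_t$}\}.
\]
Theorem \ref{thm.open} below shows that this is the set defined in the introduction.

We begin with two standard facts. The first is the Caccioppoli inequality of \cite{Ev}.

\begin{lemma}\label{lem.cacc}
(1) For $u\in W^{1,2}(D,\C^n)$, an affine map $l$ and $r\leq1$,
\[
\int_{B_{r/2}}|du-dl|^2\leq\frac C{r^2}\int_{B_r}|u-l|^2+C\delta_t(u;D).
\]
(2) If $u_j\rightharpoonup u$ in $W^{1,2}(D)$, $t_j\to t$ and $\delta_{t_j}(u_j;D)\to0$, then $u$ is a minimizer of $f_t$.
\end{lemma}

\textbf{Proof:} (1) Let $\varphi=u-l$, $\xi=dl$ and $r/2\leq r_1<r_2\leq r$. Let $\eta$ be a standard cutoff function between $B_{r_1}$ and $B_{r_2}$. Comparing $u$ with $u-\eta\varphi$ gives
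\[
\int_{B_{r_2}}f_t^\xi(d\varphi)\leq\int_{B_{r_2}}f_t^\xi\big(d((1-\eta)\varphi)\big)+\pi\delta_t(u;D).
\]
Applying (\ref{qc}) to $\psi=\eta\varphi$, we deduce
\[
\int_{B_{r_1}}|d\varphi|^2\leq C\int_{B_{r_2}\setminus B_{r_1}}\Big(|d\varphi|^2+\frac{|\varphi|^2}{(r_2-r_1)^2}\Big)+C\delta_t(u;D).
\]
Hole filling and the iteration lemma (\cite{Gi}, Chapter 6) finish the proof.

(2) Since $|f_{t_j}-f_t|\leq C|t_j-t||\xi|^2$, we have $\delta_t(u_j;D)\to0$. Let $v=u$ outside $B_{r}$, $r<1$, and let $\epsilon>0$. After passing to a subsequence, choose $r<r_1<r_2<1$ with $\int_{B_{r_2}\setminus B_{r_1}}(|du_j|^2+|du|^2)\leq\epsilon$. Comparing $u_j$ with $u_j+\eta(v-u_j)$, we get
\[
\int_{B_{r_1}}f_t(du_j)\leq\int_{B_{r_1}}f_t(dv)+C\epsilon+o(1).
\]
Lower semicontinuity gives $\int_Df_t(du)\leq\int_Df_t(dv)$. Such maps $v$ are dense in $u+W^{1,2}_0$. \hfill Q.E.D.

\begin{lemma}\label{lem.decay}
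(1) There are $\theta_1\in(0,\frac12]$ and $\epsilon_1>0$, independent of $t$, such that
\[
\Exc(u;\theta_1B)\leq\tfrac14\Exc(u;B)
\]
whenever $\delta_t(u;B)=0$ and $\Exc(u;B)\leq\epsilon_1|(du)_B|^2$.

(2) Let $\tau\in S$. There are $\theta_0,\epsilon_*>0$ such that if $|t-\tau|\leq\epsilon_*$ and $\delta_t(u;B)\leq\epsilon_*\Exc(u;B)$, then
\[
\Exc(u;\theta B)\leq\tfrac14\Exc(u;B)\qquad\mbox{for some }\theta\in[\theta_0,\tfrac12].
\]
\end{lemma}

\textbf{Proof:} By scaling we may assume that $B=D$ and $\Exc(u;D)=1$. Consider a sequence $u_j$ so normalized, with $t_j\to\tau$ and $\delta_{t_j}(u_j;D)\to0$. Let $\xi_j=(du_j)_D$ and $\varphi_j=u_j-(u_j)_D-\xi_jz$. Along a subsequence, $\varphi_j\to\varphi$ weakly in $W^{1,2}$ and strongly in $L^2$. Lemma \ref{lem.cacc}(1) and the Poincar\'e inequality give
\begin{equation}\label{limexc}
\limsup_j\Exc(u_j;B_\theta)\leq C\Exc(\varphi;B_{2\theta}),\qquad0<\theta\leq\tfrac12 .
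\end{equation}

Suppose first that $|\xi_j|\to\infty$ and $\xi_j/|\xi_j|\to\xi$. The deficits tend to zero and $Df_t$ is uniformly Lipschitz, so $\int Df_{t_j}(du_j)d\psi\to0$ for every test function $\psi$. Moreover
\[
Df_{t_j}(du_j)-Df_{t_j}(\xi_j)=\Big(\int_0^1D^2f_{t_j}\Big(\frac{\xi_j+s\,d\varphi_j}{|\xi_j|}\Big)ds\Big)d\varphi_j .
\]
The coefficient is bounded and converges in measure to $D^2f_\tau(\xi)$. Hence $\varphi$ solves a strongly elliptic system with constant coefficients, and $\Exc(\varphi;B_{2\theta})\leq C\theta^2$ with $C$ independent of $\tau$ and $\xi$. Fix $\theta_1$ so that the right-hand side of (\ref{limexc}) is then less than $\frac14$ for $\theta=\theta_1$. If (1) failed for $\epsilon_1=1/j$ and all $j$, we would have a sequence of this kind, and a contradiction.

If (2) fails for $\theta_0=\epsilon_*=1/j$ and all $j$, we get a sequence with $\liminf_j\Exc(u_j;B_\theta)\geq\frac14$ for every $\theta\in(0,\frac12]$. By the preceding paragraph $\xi_j$ is bounded, say $\xi_j\to\xi$. By Lemma \ref{lem.cacc}(2), $\varphi+\xi z$ is a minimizer of $f_\tau$. Since $\tau\in S$, the right-hand side of (\ref{limexc}) is less than $\frac14$ for some $\theta$. This is a contradiction. \hfill Q.E.D.

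\begin{theorem}\label{thm.open}
Let $\tau\in S$ and $|t-\tau|\leq\epsilon_*$. Let $u$ be a local minimizer of $E_{\Phi_t}$, or a weighted minimizer for $f_t$. Then $du$ is locally H\"older continuous. On each compact subset of a coordinate neighborhood there are $\gamma,C>0$ such that, for all sufficiently small discs $B_r$,
\begin{equation}\label{holder}
r^\gamma[du]_{C^\gamma(B_{r/2})}\leq C(|du|^2)_{B_r}^{1/2}.
\end{equation}
In particular, $S$ is open.
\end{theorem}

\textbf{Proof:} If the deficit condition in Lemma \ref{lem.decay}(2) fails for a map on $B$, then its excess on $\frac12B$ is at most $4/\epsilon_*$ times its deficit. So every map $v$ satisfies
\[
\Exc(v;\theta B)\leq\tfrac14\Exc(v;B)+C\delta_t(v;B)\qquad\mbox{for some }\theta\in[\theta_0,\tfrac12].
\]
Fix a center $z_0$ and a small radius $r_0$, and apply this repeatedly to $v=Gu$, with $G$ as in Lemma \ref{lem.freeze}. We obtain radii $r_k$ with $\theta_0\leq r_{k+1}/r_k\leq\frac12$. The numbers $X_k=\Exc(v;B_{r_k})^{1/2}$ and $Y_k=(|dv|^2)^{1/2}_{B_{r_k}}$ satisfy
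\[
X_{k+1}\leq\tfrac12X_k+Cr_k^{\gamma_0/2}Y_k .
\]
Consecutive averages of $dv$ differ by at most $X_k/\theta_0$. Hence
\[
Y_k\leq Y_0+C\sum_{i\leq k}X_i\leq CY_0+Cr_0^{\gamma_0/2}\max_{i<k}Y_i .
\]
For small $r_0$ it follows that $Y_k\leq CY_0$ for all $k$. Then $X_k\leq CY_0\vartheta^k$ with $\vartheta<1$. Since $r_k\geq\theta_0^kr_0$, there is $\gamma>0$ such that
\[
\Exc(u;B_r(z_0))\leq C(r/r_0)^{2\gamma}(|du|^2)_{B_{r_0}(z_0)}\qquad(r\leq r_0).
\]
Campanato's theorem gives (\ref{holder}). \hfill Q.E.D.

\section{Closedness}

In this section $I(\Phi)<4$. The constants in Theorem \ref{thm.open} come from a compactness argument, and could degenerate as $\tau$ approaches the boundary of $S$. We replace them by a uniform estimate, obtained by integrating Corollary \ref{cor.boch}. The next lemma allows us to integrate across the zeros of the differential.

\begin{lemma}\label{lem.cut}
Let $t\in S$, let $v$ be a weighted minimizer for $f_t$, and let $\varepsilon>0$. There are Lipschitz functions $0\leq\zeta_k\leq1$ on $D$, each vanishing near $\{dv=0\}\cap\overline{B_{3/4}}$, such that $\zeta_k\to1$ pointwise on $\{dv\neq0\}$ and
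\[
\int_D|dv|^{2\varepsilon}|\nabla\zeta_k|^2\to0 .
\]
\end{lemma}

\textbf{Proof:} Write $\mathfrak m(B)=\sup_B|dv|^{2\varepsilon}$. We claim that every sufficiently small disc $B\subset B_{7/8}$ contains finitely many open discs $B^i$ such that
\begin{equation}\label{cover}
\{dv=0\}\cap\overline{\tfrac12B}\subset\bigcup_i\tfrac12B^i,\qquad\sum_i\mathfrak m(B^i)\leq\tfrac12\mathfrak m(B).
\end{equation}
This is trivial if $\mathfrak m(B)=0$. Suppose that it fails for a sequence of discs with radii tending to zero. Rescale them to $D$, and normalize the resulting maps $v_j$ by $v_j(0)=0$ and $\sup_D|dv_j|=1$. By (\ref{holder}), a subsequence converges in $C^1_{loc}(D)$ to a map $v_\infty\in C^{1,\gamma}_{loc}$. By (\ref{almost}) and Lemma \ref{lem.cacc}(2), $v_\infty$ is a minimizer of $f_t$.

By Proposition \ref{prop.zeros}, either $dv_\infty\equiv0$ or $dv_\infty$ has finitely many zeros in $\overline{B_{1/2}}$. In both cases there are finitely many discs $B^i\Subset D$ whose halves cover the zeros of $dv_\infty$ in $\overline{B_{1/2}}$, with $\sum_i\sup_{B^i}|dv_\infty|^{2\varepsilon}<\frac12$. The same discs work for $v_j$ when $j$ is large. This contradiction proves the claim.

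Cover $\overline{B_{3/4}}$ by the halves of finitely many small discs, and apply (\ref{cover}) $k$ times. We obtain finitely many discs $B^i$ whose halves cover $\{dv=0\}\cap\overline{B_{3/4}}$, with $\sum_i\mathfrak m(B^i)\leq C2^{-k}$. Let $\eta_i$ be a standard cutoff function which is $0$ on $\frac12B^i$ and $1$ outside $B^i$, so that $\int|\nabla\eta_i|^2\leq C$. Put $\zeta_k=\min_i\eta_i$. Then $\int|dv|^{2\varepsilon}|\nabla\zeta_k|^2\leq C2^{-k}$, and $\zeta_k=1$ wherever $|dv|^{2\varepsilon}>C2^{-k}$. \hfill Q.E.D.

\begin{proposition}\label{prop.apriori}
There is $\varepsilon\in(0,1)$ with the following property. If $t\in S$ and $v$ is a weighted minimizer for $f_t$ with $\int_D|dv|^2\leq K$, then
\[
\big\||dv|^{\varepsilon-1}dv\big\|_{W^{1,2}(B_{1/2})}\leq C(K).
\]
Here $\varepsilon$ and $C(K)$ are independent of $t$ and of the weight $\rho$.
\end{proposition}

\textbf{Proof:} The map $v$ is a quasi-minimizer of the Dirichlet integral with a uniform constant. By the higher integrability theorem for quasi-minimizers (\cite{Gi}, Chapter 6), $\int_{B_{3/4}}|dv|^{2+2\varepsilon}\leq C(K)$ for all small $\varepsilon$. Fix such an $\varepsilon$ for which Corollary \ref{cor.boch} also holds.

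By Theorem \ref{thm.open}, $v$ is $C^1$ and is smooth on $\{dv\neq0\}$. There the Euler--Lagrange equation of (\ref{weighted}) reads
\[
\rho\,\cL v=\rho_{\bar y}\,f_t(dv)-\big(\rho(z,v)\big)_{\zb}Ap-\big(\rho(z,v)\big)_zBq ,
\]
where $y$ is the second variable of $\rho$. It follows that
\[
|\cL v|\leq C(1+|dv|)|dv|,\qquad|\nabla\cL v|\leq C(1+|dv|)|\nabla^2v|+C(1+|dv|)^2|dv| .
\]
So $R\leq C(1+|dv|)|\nabla^2v|/|dv|+C(1+|dv|)^2$. By Corollary \ref{cor.boch} and Young's inequality,
\[
\re\big(\exp(\varepsilon\ell)\Lambda\big)_z\geq c|dv|^{2\varepsilon-2}|\nabla^2v|^2-C(1+|dv|^{2+2\varepsilon}).
\]

Let $\eta$ be a cutoff function between $B_{1/2}$ and $B_{3/4}$. Multiply by $\eta^2\zeta_k^2$, which has compact support in $\{dv\neq0\}$, and integrate by parts. Using $|\Lambda|\leq C|\nabla^2v|/|dv|$, we obtain
\[
\int\eta^2\zeta_k^2|dv|^{2\varepsilon-2}|\nabla^2v|^2\leq C\int|dv|^{2\varepsilon}|\nabla(\eta\zeta_k)|^2+C(K).
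\]
Let $k\to\infty$. By Lemma \ref{lem.cut}, the continuous function $W=|dv|^{\varepsilon-1}dv$ satisfies $\int_{B_{1/2}\cap\{W\neq0\}}|\nabla W|^2\leq C(K)$. The truncations $(|W|-\epsilon)_+W/|W|$ are then bounded in $W^{1,2}(B_{1/2})$, and they converge to $W$ as $\epsilon\to0$. \hfill Q.E.D.

\begin{theorem}\label{thm.closed}
$S$ is closed.
\end{theorem}

\textbf{Proof:} Let $\tau\in\bar S$, and let $u$ be a minimizer of $f_\tau$. After restricting to a smaller disc and rescaling, we may assume that $u$ is continuous on $\bar D$.

\vspace{.05in}
{\it Step 1. Approximation of $u$.} Let $u_j$ be smooth maps converging uniformly to $u$ on $\bar D$, and put
\[
\chi_j(z,y)=\frac{|y-u_j(z)|^2}{1+|y-u_j(z)|^2}.
\]
Choose $\epsilon_j\to0^+$ so small that $\rho_j=1+\epsilon_j\chi_j$ is a weight as in (\ref{weighted}). Then choose $t_j\in S$ with $|t_j-\tau|\leq\epsilon_j^2$. Let $v_j$ minimize $\int_D\rho_j(z,v)f_{t_j}(dv)$ with the boundary values of $u$. The $v_j$ are bounded in $W^{1,2}$. Using the minimality of $u$ and then that of $v_j$, we find
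\begin{align*}
\int f_\tau(du)-C\epsilon_j^2+\epsilon_j\int\chi_j(z,v_j)f_{t_j}(dv_j)
&\leq\int\rho_j(z,v_j)f_{t_j}(dv_j)\\
&\leq\int\rho_j(z,u)f_{t_j}(du)\\
&\leq\int f_\tau(du)+o(\epsilon_j).
\end{align*}
Hence $\int\chi_j(z,v_j)|dv_j|^2\to0$.

Let $v$ be a weak limit of a subsequence. Then $dv=0$ almost everywhere on $\{v\neq u\}$, while $dv=du$ almost everywhere on $\{v=u\}$. Since $u$ is a minimizer,
\[
\int_Df_\tau(du)\leq\int_Df_\tau(dv)=\int_{\{v=u\}}f_\tau(du).
\]
So $du=0$ almost everywhere on $\{v\neq u\}$ as well. Thus $dv=du$, and $v=u$.

\vspace{.05in}
{\it Step 2. Passage to the limit.} By Proposition \ref{prop.apriori}, the functions $|dv_j|^{\varepsilon-1}dv_j$ are bounded in $W^{1,2}(B_{1/2})$. A subsequence converges almost everywhere. Then so does $dv_j$, and its limit must be $du$. Therefore
\[
W=|du|^{\varepsilon-1}du\in W^{1,2}(B_{1/2}).
\]
Let $W_r=(W)_{B_r}$ and $\xi_r=|W_r|^{1/\varepsilon-1}W_r$. We have
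\[
|du-\xi_r|\leq C|W-W_r|\big(|W_r|+|W-W_r|\big)^{1/\varepsilon-1}.
\]
Since $\int_{B_r}|\nabla W|^2\to0$, the Sobolev--Poincar\'e inequality in two dimensions shows that the average over $B_r$ of any positive power of $|W-W_r|$ tends to zero. Thus $(|du-\xi_r|^2)_{B_r}=o(1+|\xi_r|^2)$, and so
\[
\Exc(u;B_r)=o\big(1+|(du)_{B_r}|^2\big)\qquad\mbox{as }r\to0 .
\]

\vspace{.05in}
{\it Step 3. Conclusion.} If $(du)_{B_r}$ is bounded along a sequence $r\to0$, then the excess tends to zero along it. Otherwise there is $r$ for which $\Exc(u;B_r)/|(du)_{B_r}|^2$ is as small as we wish. We can then apply Lemma \ref{lem.decay}(1) on all the discs $B_{\theta_1^kr}$. Indeed, the excess drops by a factor $4$ at each step, so the average of $du$ moves by at most $2\theta_1^{-1}\Exc(u;B_r)^{1/2}$ in total, and the hypothesis is preserved. In both cases $\liminf_{r\to0}\Exc(u;B_r)=0$. Hence $\tau\in S$. \hfill Q.E.D.

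\vspace{.1in}

\textbf{Proof of Theorems \ref{thm.S} and \ref{thm.reg}:} Minimizers of $f_0$ are harmonic, so $0\in S$. Theorems \ref{thm.open} and \ref{thm.closed} give Theorem \ref{thm.S}, and in particular $1\in S$. By Theorem \ref{thm.open}, local minimizers of $E_\Phi$ are $C^{1,\gamma}_{loc}$, and hence smooth where $du\neq0$. The remaining assertions are Proposition \ref{prop.zeros}. \hfill Q.E.D.

\section{Existence of Minimizers}

We now prove Theorem \ref{thm.exist}. The compactness argument follows the pattern of \cite{SaU} and \cite{SY}, applied directly to a minimizing sequence.

A map $u\in W^{1,2}(\Sigma,M)$ on a closed Riemann surface defines a class $[u]\in H_2(M;\R)$ by integration of closed $2$-forms. Smooth maps are dense in $W^{1,2}(\Sigma,M)$ (\cite{ScU}), so $[u]$ lies in the lattice $H_2(M;\mathbb Z)/{\rm torsion}$. Since $\|[u]\|\leq CE_\Phi(u)$, there is $\hbar>0$ such that
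\begin{equation}\label{gap}
E_\Phi(u)<\hbar\quad\Longrightarrow\quad[u]=0 .
\end{equation}

Let $E_*$ be the infimum of $E_\Phi(u)$ over all pairs $(\Sigma,u)$ with genus at most $g$ and $[u]=\mathfrak c$. Call a component {\em null} if its class is zero. Null components can be discarded from a minimizing sequence, and by (\ref{gap}) the number of the others is bounded. Among minimizing sequences $(\Sigma_j,u_j)$ of fixed topological type with no null component, we choose one of least genus and, subject to this, with the most components. Then
\begin{itemize}
\item[($*$)] no minimizing sequence has smaller genus; in one of the same genus the null components are eventually spheres with energy tending to zero, and the other components are no more numerous than those of $\Sigma_j$.
\end{itemize}

We use the following operation. If $\Sigma_j$ contains conformal cylinders $[0,l_j]\times S^1$ with $l_j\to\infty$, there are circles in them on which $\int|\partial_\theta u_j|^2d\theta\to0$. Cut along these circles, attach two discs, and extend $u_j$ over them by projecting the harmonic extension to $M$. The added energy tends to zero. So the class is eventually unchanged, and the new sequence is minimizing.

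\vspace{.05in}
{\it Step 1. The conformal structures converge.} Suppose that a component of positive genus leaves every compact set of its moduli space. By Mumford's theorem \cite{Mu} and the collar lemma, or directly for tori, it contains essential cylinders as above. Cutting either lowers the genus or splits the component into two of positive genus. Both contradict ($*$).

So, after composing with diffeomorphisms and passing to a subsequence, the conformal structures converge smoothly. Replacing them by their limit changes the energy by $o(1)$. We may thus assume that $\Sigma_j=\Sigma$ is fixed.

\vspace{.05in}
{\it Step 2. The energy does not concentrate at points.} On each spherical component, compose $u_j$ with a M\"obius transformation so that the measure $|du_j|^2$ has center of mass $0$ in $\R^3$ (\cite{He}). Pass to a subsequence such that $u_j\rightharpoonup u$ in $W^{1,2}$ and the measures $|du_j|^2$ converge weakly to a measure $\mathcal E$.

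Suppose that $\mathcal E$ has an atom. Cut along long cylinders which surround it and shrink to it sufficiently slowly. This splits off a sphere whose energy is bounded below. The remaining part either has positive genus, or is a sphere which, by the normalization, keeps at least half of the Dirichlet energy in the limit. By ($*$) neither part is null. So the number of components has increased, contrary to ($*$). Hence $\mathcal E$ has no atoms.

\vspace{.05in}
{\it Step 3. Convergence of closed forms.} Let $\Omega$ be a closed $2$-form on $M$. For each center and almost every small radius, the disc $B$ has the following properties: $\mathcal E(\partial B)=0$, $\mathcal E(B)$ is small, and a subsequence of $u_j|_{\partial B}$ is bounded in $W^{1,2}$ and converges uniformly to $u|_{\partial B}$. Join $u_j|_B$ to $u|_B$ by a thin annulus with energy $o(1)$. The resulting sphere has energy less than $\hbar$, so (\ref{gap}) gives $\int_Bu_j^*\Omega\to\int_Bu^*\Omega$ along this subsequence.

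By the Besicovitch covering theorem, every weak limit of the measures $u_j^*\Omega$ is therefore equal to $u^*\Omega$. In particular $[u]=\mathfrak c$, and $u$ is nonconstant on each component.

\vspace{.05in}
{\it Step 4. The limit is a minimizer.} Let $y:\Sigma\to[-1,1]$ be continuous. By (\ref{support}), the positivity of $T$, and Step 3 with $\Omega=\omega$,
\[
E_*\geq\liminf_j\int\big(T(y)e(du_j)+\Phi'(y)w(du_j)\big)\geq\int\big(T(y)e(du)+\Phi'(y)w(du)\big).
\]
Letting $y$ converge to $w(du)/e(du)$ almost everywhere on $\{du\neq0\}$, we get $E_\Phi(u)=E_*$.

By (\ref{gap}), a replacement on a small disc which lowers the energy cannot change the class. So $u$ is a local minimizer. It is conformal by Lemma \ref{lem.hopf}, and Theorem \ref{thm.reg} gives assertion (1).

For (2), let $v$ be a $C^1$ competitor. Choose smooth metrics on its domain which dominate the pulled-back metric and converge to it uniformly. For these metrics $e(dv)\leq1$, so the energy density of $v$ lies between its area density and their area forms. Hence $E_\Phi(v)\to L_\Phi(v)$, and $L_\Phi(v)\geq E_*=L_\Phi(u)$. \hfill Q.E.D.

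\begin{remark}
{\rm By \cite{KL}, a conformal immersion of a punctured disc with finite area and $\int|{\bf A}|^2d\mu<\infty$ satisfies $|du|=|z|^k\exp(\psi)$, with $k\geq0$ an integer and $\psi$ continuous. So the zeros of $du$ in Theorem \ref{thm.exist} are branch points of finite integer order.}
\end{remark}

\section{Examples}

From (\ref{defI}) we have
\begin{equation}\label{ibound}
i_\Phi\leq\frac{\sigma^2}{1+\sigma+\sqrt{1+2\sigma}}=1+\sigma-\sqrt{1+2\sigma}\leq\sigma ,
\end{equation}
and both inequalities are strict where $x\sigma\neq0$. The middle expression increases with $\sigma$ and equals $2$ at $\sigma=4$. Thus $\sigma\leq4$ implies $I(\Phi)<4$.

\begin{proposition}
Let $\beta>0$ and $c>1$. Then $\Phi=(c+x)^{-\beta}$ is admissible if and only if $c>1+\beta$, and in that case $I(\Phi)<4$.
\end{proposition}

\textbf{Proof:} We have $T=(c+x)^{-\beta-1}(c+(1+\beta)x)$, which gives the first claim. If $c>1+\beta$, then
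\[
\sigma=\frac{\beta(1+\beta)(1-x^2)}{(c+x)(c+(1+\beta)x)}\leq\frac{\beta(1-x)}{1+\beta+x}\leq2 .
\]
\hfill Q.E.D.

\vspace{.1in}

\textbf{Proof of Corollary \ref{cor.beta}:} Write $\delta=\delta_\beta$, so that $\beta(1-\delta)^2=4\delta$. For $x^{-\beta}$ we have $\sigma=\beta(x^{-2}-1)$, and
\[
\int_\delta^1\sigma\,dx=\frac{\beta(1-\delta)^2}{\delta}=4 .
\]
Take $\delta'\in(\delta/2,\delta)$ and a smooth function $0\leq\chi\leq1$ which vanishes for $x\leq\delta'$ and equals $1$ for $x\geq\delta$. Define $\Phi$ by $\Phi=x^{-\beta}$ on $[\delta,1]$ and $\Phi''=\chi\cdot(x^{-\beta})''$.

Then $\Phi$ is convex, decreasing and positive, and $\Phi\leq x^{-\beta}$ on $(0,1]$. Since $T'=-x\Phi''\leq0$, we have $T\geq T(1)>0$. So $\Phi$ is admissible. By (\ref{ibound}), $\int_\delta^1i_\Phi\,dx<4$. The function $\sigma$ vanishes on $[-1,\delta']$ and is bounded on $[\delta',\delta]$ independently of $\delta'$. Hence $I(\Phi)<4$ when $\delta'$ is close to $\delta$.

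The other assertions follow from Theorem \ref{thm.exist}(2), because $L_\Phi\leq L_\beta$ on symplectic surfaces and the two integrands agree where $\cos\alpha\geq\delta$. \hfill Q.E.D.

\vspace{.1in}

Finally, we show that these functionals cannot be treated by passing to a convex energy.

\begin{proposition}
Let $n\geq2$, $\beta>0$, and let $\Phi$ be admissible with $\Phi=x^{-\beta}$ on $[\delta_\beta,1]$. Let $\Omega$ be any constant $2$-form on $\C^n$. Then no convex function of $\xi$ agrees with $f(\xi)+\Omega(\xi\partial_1,\xi\partial_2)$ on all conformal linear maps $\xi$.
\end{proposition}

\textbf{Proof:} Suppose that there is one. Averaging over $U(n)$, we may assume that $\Omega=c\,\omega$. If $\langle p,q\rangle=0$, the line $s\mapsto(sp,q)$, $s\in\R$, consists of conformal maps. Along it $f+cw$ is even and convex, hence nondecreasing in $|s|$. This gives $A+c\geq0$ on $[-1,1]$. In the same way $B-c\geq0$. Therefore $A(\delta_\beta)+B(1)\geq0$.

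With $k=\sqrt{1+\beta}$ we compute
\[
A(\delta_\beta)=-(2k+1)\,\delta_\beta^{-\beta},\qquad B(1)=1+2\beta=2k^2-1 .
\]
If $\beta\leq1$, then $A(\delta_\beta)<-3$ and $B(1)\leq3$. If $\beta\geq1$, Bernoulli's inequality gives $\delta_\beta^{-\beta}\geq2k+3$. In both cases $A(\delta_\beta)+B(1)<0$, a contradiction. \hfill Q.E.D.

\end{document}
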